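\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,esint}
\usepackage[hidelinks]{hyperref}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\def\Ric{\mathrm{Ric}}
\def\id{\mathrm{id}}
\def\la{\langle}
\def\ra{\rangle}
\def\bt{\mathfrak{t}}
\def\bc{\mathbf{c}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Backreaction and energy conditions for spacetime metrics without derivative bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
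\maketitle

\begin{center}Abstract\end{center}
We study uniform limits of smooth Lorentzian metrics that satisfy the null energy condition. If the metrics share a Dini modulus of continuity, for instance a H\"older bound with any exponent, then in suitable coordinates they are bounded in $W^{1,2}$. The limit therefore has distributional curvature. Moreover, the scalar curvatures converge, and the additional stress-energy that appears in the limit is a superposition of null dusts. This removes all assumptions on derivatives from the Green--Wald theorem on backreaction, and shows that the weak energy condition passes to such limits. Uniform convergence alone does not suffice for the theorem. We construct scalar-flat spacetimes that obey the dominant energy condition and converge uniformly to a Friedmann universe of positive scalar curvature. For the moduli $|\log r|^{-\gamma}$, the theorem is true if $\gamma>1$ and false if $\gamma<1/2$.

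\tableofcontents

\section{Introduction}

A limit of solutions of the Einstein equations may carry more stress-energy than the limit of its matter. This effect is called backreaction. The basic general result about it is the following theorem of Green and Wald \cite{GW11}, which builds on work of Isaacson \cite{Isa68} and Burnett \cite{Bur89}.

\begin{theorem}\label{theo:GW}
Let $g_\lambda$ be smooth Lorentzian metrics on a four-manifold such that $T_\lambda=G[g_\lambda]+\Lambda g_\lambda$ satisfies the weak energy condition. Let $g$ be a smooth metric and $h_\lambda=g_\lambda-g$. Assume that locally $|h_\lambda|\le C\lambda$ and $|\nabla h_\lambda|\le C$, and that $\nabla h_\lambda\otimes\nabla h_\lambda$ has a smooth weak limit as $\lambda\to0$. Then $T_\lambda$ has a weak limit $T$, and $\bt=G[g]+\Lambda g-T$ is trace-free and satisfies the weak energy condition.
\end{theorem}

Thus small-scale structure gravitates like radiation, and can imitate neither dust nor a cosmological constant. The scope of the hypotheses has been debated in cosmology \cite{B+15,GW15}. For vacuum metrics, Burnett conjectured that $\bt$ comes from a massless Vlasov field. This has been proved under symmetry or gauge assumptions \cite{HL19,GT21,LR20,HL24}, and converse constructions are given in \cite{LR20,Tou24}. In all of these works, derivatives of the metrics are controlled from the outset.

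Riemannian geometry suggests that such control may be unnecessary. By a theorem of Gromov \cite{Gro14} (see also \cite{Bam16}), a lower bound for the scalar curvature survives uniform convergence to a smooth limit. This has motivated positive mass theorems for rough metrics with distributional curvature \cite{LL15,Haf26,LLS26,LeF26}, and the question, raised in \cite{Haf26}, of how an energy condition is reflected in the metric at the $C^0$ level. The distributional theory itself presupposes at least $W^{1,2}$ regularity \cite{GT87,LM07}. In Lorentzian signature, optimal transport gives the stability of timelike Ricci bounds under uniform convergence \cite{MRS26}, and of the null energy condition under $C^1$ convergence \cite{CMM24}. These results give one-sided bounds for the Ricci tensor on causal vectors. They do not address the trace of $\bt$ or the weak energy condition.

We show that a very weak modulus of continuity, together with the weakest of the classical energy conditions, yields both the $W^{1,2}$ regularity and the conclusions of Theorem~\ref{theo:GW}. We say that metrics $g_j$ \emph{share a Dini modulus} if every point has a chart in which
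\begin{equation}\label{eq:dini}
|g_j(x)-g_j(x')|\le\omega_0(|x-x'|)\quad\text{for all }j,\qquad \int_0^1\omega_0(r)\,\frac{dr}{r}<\infty,
\end{equation}
for some nondecreasing function $\omega_0$. The null energy condition is needed only up to integrable errors:
\begin{equation}\label{eq:NEC}
\Ric[g_j](\ell,\ell)\ge-\kappa_j|\ell|^2\quad\text{for all $g_j$-null vectors }\ell .
\end{equation}
Here $\kappa_j\ge0$ is a function, and $|\cdot|$ refers to a background Riemannian metric. We write $S[g]$ for the trace-free Ricci tensor.

\begin{theorem}\label{theo:main}
Let $g_j$ be smooth Lorentzian metrics on $M^n$, $n\ge3$, which share a Dini modulus and converge locally uniformly to a continuous Lorentzian metric $g$. Assume \eqref{eq:NEC} with $\kappa_j$ bounded in $L^1_\loc$. Then near every point there are smooth charts $\phi_j$ converging in $C^1$ to a $C^1$ chart $\phi$, which is smooth if $g$ is smooth, such that the following holds when $g_j$ is expressed in $\phi_j$ and $g$ in $\phi$.
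\begin{enumerate}
\item $g_j$ is bounded in $W^{1,2}$ and $S[g_j]$ is bounded in $L^1$. In particular $g\in C^0\cap W^{1,2}$, so its curvature is defined as a distribution.
\item $R[g_j]\,d\mu_{g_j}\to R[g]\,d\mu_g$ as distributions.
\item Every subsequence has a further subsequence along which
\[
S[g_j]\,d\mu_{g_j}\rightharpoonup S[g]\,d\mu_g-\bt
\]
as measures. Here $\bt$ is the fibre integral of $\xi\otimes\xi$ against a nonnegative measure on the $g$-null covectors of length $|\xi|=1$.
\item If $\bt=0$, then $g_j\to g$ in $W^{1,2}_\loc$ along that subsequence.
\end{enumerate}
\end{theorem}

The hypothesis \eqref{eq:dini} follows from a uniform bound in $C^{0,\alpha}_\loc$ for some $\alpha>0$, and hence from one in $W^{1,p}_\loc$ with $p>n$. No field equation, symmetry, gauge condition or rate of convergence is assumed. For smooth limits, the special charts disappear from the statement.

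\begin{corollary}\label{cor:main}
Let $g_j$ be smooth Lorentzian metrics on $M^n$, $n\ge3$, which share a Dini modulus and converge locally uniformly to a smooth Lorentzian metric $g$.
\begin{enumerate}
\item Suppose that $T_j=G[g_j]+\Lambda g_j$ satisfies the weak energy condition. Then $T_j$ is bounded in $L^1_\loc$. For every weak limit point $T$ of $T_j\,d\mu_{g_j}$, the measure $\bt=(G[g]+\Lambda g)\,d\mu_g-T$ is trace-free and positive semidefinite, and satisfies the dominant energy condition.
\item Every convex energy condition (Definition~\ref{def:EC}) satisfied by all $g_j$ is satisfied by $g$.
\end{enumerate}
\end{corollary}

In view of Gromov's theorem, one might expect that the modulus can be dropped altogether. Our second main result shows that it cannot. Let $\eta$ denote the Minkowski metric.

\begin{theorem}\label{theo:counter}
There are a constant $\sigma>0$, an open interval $J\Subset(0,\infty)$ and smooth Lorentzian metrics $g_j$ on $J\times\RR^3$ with the following properties.
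\begin{enumerate}
\item $R[g_j]=0$, and $G[g_j]$ satisfies the dominant energy condition and is bounded in $L^1_\loc$.
\item $g_j$ converges uniformly to the Friedmann metric $g=\sinh^2(\sigma t)\,\eta$, for which
\[
R[g]=6\sigma^2\sinh^{-2}(\sigma t)>0 .
\]
\item For every $\gamma<1/2$, the metrics $g_j$ have a common modulus of continuity $C_\gamma|\log r|^{-\gamma}$, $r\le1/2$.
\end{enumerate}
\end{theorem}

In this example the matter is trace-free and the backreaction is not. Hence Theorem~\ref{theo:GW} is false for general uniform limits, and the threshold for its validity lies on the logarithmic scale. We do not settle the range $1/2\le\gamma\le1$. The example is not vacuum, and its matter is specified only through its stress-energy tensor. In the positive direction, we determine the algebraic form of $\bt$, but we do not prove a Vlasov equation.

\medskip
\noindent\textbf{Outline of Proof.} For Theorem~\ref{theo:main}, we first impose the gauge condition $\sum_\mu\partial_\mu g_{\mu\nu}=0$, with a \emph{Euclidean} contraction. This condition is elliptic, so it can be reached with no information on derivatives. Next, the null energy condition bounds $\|S[g_j]\|_{L^1}$ in terms of $\|\partial g_j\|_{L^2}^2$. We test $S[g_j]$ against singular integrals of $g_j-g$, which tend to zero uniformly by the Dini condition. It follows that all high-frequency energy is carried by gravitational waves. Such waves contribute to the Ricci tensor with a definite sign. If their energy were unbounded, the null energy condition would therefore fail on average. This gives the $W^{1,2}$ bound, and the same computation identifies $\bt$. The idea of testing the field equations against $g_j-g$, and of disposing of the matter term by positivity, is due to Burnett \cite{Bur89} and Green and Wald \cite{GW11}. Defect measures were brought into this subject by Huneau and Luk \cite{HL19}. A related Riemannian estimate, for $H^1$ metrics with Dini mean oscillation and nonnegative scalar curvature, appears in \cite{LeF26}.

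For Theorem~\ref{theo:counter}, we place a fine lattice of thin filaments in an expanding universe. Each filament has a tiny mass per unit length, but its logarithmic potential well has a fixed depth. The field energy in the wells produces the trace. This part is modelled on the homogenisation effect of Cioranescu and Murat \cite{CM82}, and resembles the drawstrings of Kazaras and Xu \cite{KX23}. The resulting metrics do not converge uniformly: at the bottom of a well, clocks run slower and the filament is longer. Both effects can be reproduced in Minkowski space by a string that is crumpled and moves rapidly. We use corrugations in the style of Nash and Kuiper \cite{Nas54,Kui55} to absorb the wells into a change of coordinates. Since the Lorentz group is not compact, the corrugations must be directed so that the accumulated boost stays bounded.

\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec:prelim} collects definitions and analytic tools. Section~\ref{sec:ricci} constructs the gauge and computes the limit of the Ricci tensor. Theorem~\ref{theo:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{theo:counter} in Section~\ref{sec:counter}.

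\section{Preliminaries}\label{sec:prelim}

\subsection{Energy conditions}

The signature is $(-,+,\dots,+)$, and
\[
S=\Ric-\tfrac1nRg,\qquad G=\Ric-\tfrac12Rg=S-\tfrac{n-2}{2n}Rg .
\]
In a chart, $|\cdot|$ and the dot product are Euclidean. A symmetric tensor $T$ satisfies the null (resp.\ weak) energy condition if $T(v,v)\ge0$ for all null (resp.\ causal) $v$. It satisfies the dominant energy condition if $T(v,v')\ge0$ for all causal $v,v'$ in the same half of the cone.

\begin{definition}\label{def:EC}
A \emph{convex energy condition} is a closed, convex, Lorentz invariant set $\mathcal K$ of symmetric bilinear forms on Minkowski space such that every $T\in\mathcal K$ satisfies the null energy condition, and $T+\xi\otimes\xi\in\mathcal K$ for every null covector $\xi$. A smooth metric satisfies $\mathcal K$ if the matrix of its Einstein tensor in every orthonormal frame lies in $\mathcal K$.
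\end{definition}

The null, weak, strong and dominant conditions are examples, with or without a cosmological constant. So are their intersections with $\{\tr T=0\}$.

Fix $c_n>0$ such that every $g$ with $|g-\eta|\le c_n$ is Lorentzian and has an orthonormal frame $e_a(g)$ depending smoothly on $g$. A symmetric form that vanishes on the null cone is a multiple of $g$. We can therefore fix finitely many null vectors $\ell_k(g)$, with constant components in this frame, such that the tensors $\ell_k\otimes\ell_k$ span the trace-free symmetric tensors. The tensor
\begin{equation}\label{eq:Theta}
\Theta(g)=\sum_k\ell_k(g)\otimes\ell_k(g)
\end{equation}
is positive definite, because the $\ell_k$ span $\RR^n$.

\subsection{Convergence and function spaces}

We may assume that the modulus in \eqref{eq:dini} is bounded and satisfies $\omega_0(r)\ge\min(r,1)$. Choose a bounded nondecreasing Dini modulus $\omega_1$ with $\omega_0=o(\omega_1)$ at $0$, and set
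\[
\omega(r)=\sup_{s\ge1}s^{-1/2}\omega_1(sr).
\]
Then $\omega\ge\omega_1$ is nondecreasing and $r^{-1/2}\omega(r)$ is nonincreasing. It is a Dini modulus, since $\omega(r)\le\sum_{k\ge0}2^{-k/2}\omega_1(2^{k+1}r)$.

Let $\TT=\RR^n/(10\mathbb Z)^n$, and regard the balls $B_r$, $r\le4$, as subsets of $\TT$. Let $X$ be the space of functions on $\TT$ with finite norm
\[
\|f\|_X=\|f\|_{L^\infty}+\sup_{B=B_r(x),\ r\le4}\ \frac1{\omega(r)}\Big(\fint_B|f-f_B|^2\Big)^{1/2},
\]
where $f_B$ is the mean over $B$. By a \emph{symbol} we mean a real, even function $P(\xi)$ that is smooth and homogeneous of degree zero on $\RR^n\setminus\{0\}$, with $P(0)=0$. The following facts are classical \cite{Spa65,Pee66}.

\begin{lemma}\label{lemma:X}
\begin{enumerate}
\item $\|ff'\|_X\le C\|f\|_X\|f'\|_X$, and composition with a bi-Lipschitz map is bounded on $X$.
\item Bounded subsets of $X$ are equicontinuous.
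\item For every symbol $P$, the Fourier multiplier $P(D)$ is bounded on $X$.
\item If $f_j\to0$ uniformly and the $f_j$ have modulus of continuity $C\omega_0$, then $\|f_j\|_X\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from the definition and the bound $\omega(sr)\le s^{1/2}\omega(r)$ for $s\ge1$. Comparing means over dyadic balls gives $|f(x)-f(x')|\le C\|f\|_X\int_0^{4|x-x'|}\omega(r)\,dr/r$, which is item 2.

For item 3, let $B$ have radius $r$, and split $f-f_{2B}=f_1+f_2$ into its parts inside and outside $2B$. By Plancherel's theorem, $\fint_B|P(D)f_1|^2\le C\omega(r)^2\|f\|_X^2$. The gradient of the kernel of $P(D)$ is $O(|x|^{-n-1})$. Hence the oscillation of $P(D)f_2$ on $B$ is at most
\[
C\sum_{k\ge1}2^{-k}\fint_{2^kB}|f-f_{2B}|\le C\sum_{k\ge1}2^{-k/2}\,\omega(r)\|f\|_X .
\]
The supremum of $P(D)f$ is then bounded by the estimate used for item 2, as its mean is zero. Item 4 holds because $\omega_0=o(\omega)$.
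\end{proof}

\subsection{Distributional curvature}

For a metric $g\in C^0\cap W^{1,2}$ and a compactly supported symmetric field $F^{\mu\nu}\in C^0\cap W^{1,2}$, set
\begin{equation}\label{eq:dist}
\begin{gathered}
\la\Ric[g],F\ra=\int\big(-\partial_\alpha F^{\mu\nu}\,\Gamma^\alpha_{\mu\nu}+\partial_\nu F^{\mu\nu}\,\Gamma^\alpha_{\alpha\mu}+F^{\mu\nu}Q_{\mu\nu}\big)\,dx,\\
Q_{\mu\nu}=\Gamma^\alpha_{\alpha\beta}\Gamma^\beta_{\mu\nu}-\Gamma^\alpha_{\nu\beta}\Gamma^\beta_{\mu\alpha}.
\end{gathered}
\end{equation}
This is the distributional Ricci tensor of \cite{GT87,LM07}. For smooth $g$ it equals $\int F^{\mu\nu}\Ric_{\mu\nu}\,dx$.

A \emph{test tensor} is a $C^1$ function $F^{\mu\nu}(x,g)$ of the point and of the value of the metric, compactly supported in $x$. It is inserted in \eqref{eq:dist} as $F(x,g(x))$. Put $\Pi_gf=f-\frac1n(f\cdot g)\,g^{-1}$. The distributions $R[g]\,d\mu_g$ and $S[g]\,d\mu_g$ are defined by the test tensors
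\begin{equation}\label{eq:tests}
\varphi(x)\sqrt{|g|}\,g^{-1}\qquad\text{and}\qquad\sqrt{|g|}\,\Pi_gf(x),
\end{equation}
respectively, with $\varphi$ and $f$ smooth and compactly supported.

\subsection{Defect measures}

We use the microlocal defect measures of G\'erard and Tartar in the following form.

\begin{proposition}[\cite{Ger91,Tar90}]\label{prop:H}
Let $z_j$ be real symmetric matrix fields with $z_j\rightharpoonup0$ in $W^{1,2}(\TT)$. After passing to a subsequence, there is a finite measure $\lambda\ge0$ on the set of triples $(x,\xi,m)$, where $x\in\TT$, $|\xi|=1$ and $m$ is a real symmetric matrix with $|m|=1$, such that
\[
\int a(x)\,\partial_\alpha z_j\otimes\partial_\beta P(D)z_j\,dx\longrightarrow\int a(x)P(\xi)\,\xi_\alpha\xi_\beta\;m\otimes m\,d\lambda
\]
for all continuous $a$ and all symbols $P$.
\end{proposition}

The usual statement produces a nonnegative Hermitian matrix of measures in $(x,\xi)$. Only its real part enters here, and $\lambda$ is obtained by diagonalising the density of that real part.

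\section{Approximations and Ricci curvature}\label{sec:ricci}

\subsection{An elliptic gauge}

We say that a metric is \emph{in gauge} if $\sum_\mu\partial_\mu g_{\mu\nu}=0$ in the sense of distributions, for every $\nu$.

\begin{proposition}\label{prop:gauge}
There are $\eps_0,C>0$ with the following property. For every symmetric $h$ with $\|h\|_X\le\eps_0$ there is a $C^1$ diffeomorphism $\phi_h$ of $\TT$ such that $\tilde g=(\phi_h)_*(\eta+h)$ is in gauge, and
\[
\|\phi_h-\id\|_{C^1}+\|\tilde g-\eta\|_X\le C\|h\|_X,\qquad\|\phi_h-\phi_{h'}\|_{C^1}\le C\|h-h'\|_X .
\]
If $h$ is smooth, then so is $\phi_h$.
\end{proposition}
\begin{proof}
Write $\phi=\id+v$, with $v$ of mean zero, and let $V=Dv$. We change variables in the weak form of the equation $\sum_\mu\partial_\mu(\tilde g-\eta)_{\mu\nu}=0$. It becomes $\sum_\mu\partial_\mu\mathcal A_{\mu\nu}=0$, where
\begin{align*}
\mathcal A&=\det(I+V)\,(I+V)^{-1}\big[(I+V)^{-T}(\eta+h)(I+V)^{-1}-\eta\big]\\
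&=h-\eta V-V^T\eta+\mathcal N(h,V).
\end{align*}
Here $\mathcal N$ is a convergent power series without terms of degree less than two. With $v_\nu=\eta_{\nu\alpha}v^\alpha$ and the Euclidean Laplacian $\Delta$, the equation reads
\[
\Delta v_\nu+\partial_\nu\sum_\mu\partial_\mu v_\mu=\sum_\mu\partial_\mu\big(h+\mathcal N(h,V)\big)_{\mu\nu}.
\]
The left-hand side is the elliptic Lam\'e operator. Hence the equation is equivalent to
\[
V=P(D)\big(h+\mathcal N(h,V)\big)
\]
for a fixed matrix $P$ of symbols, whose range consists of gradients. By items 1 and 3 of Lemma~\ref{lemma:X}, the right-hand side is a contraction in $V$ on a small ball of $X$. The fixed point vanishes for $h=0$ and depends on $h$ in a Lipschitz way. Thus $\phi$ is a $C^1$ diffeomorphism, and the bound for $\tilde g$ follows from item 1.

If $h$ is smooth, then $v$ is a $C^1$ weak solution of a smooth quasilinear system in divergence form. Its linearisation is close to the Lam\'e operator, so it satisfies the Legendre--Hadamard condition. Elliptic regularity shows that $v$ is smooth.
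\end{proof}

\subsection{Ricci curvature}

Fix a value $g$ of the metric, and use it to take traces and raise indices. If we substitute $\xi_\alpha m$ for $\partial_\alpha g$ and $\xi_\alpha f$ for $\partial_\alpha F$, the integrand of \eqref{eq:dist} becomes
\begin{equation}\label{eq:symbol}
\tfrac12f\cdot L_\xi(m)+F\cdot Q_\xi(m).
\end{equation}
Here $Q_\xi(m)$ denotes the resulting value of $Q$, and
\[
L_\xi(m)=g^{-1}(\xi,\xi)\,m-\xi\otimes p-p\otimes\xi,\qquad p=m(\xi^\sharp,\cdot)-\tfrac12(\tr m)\,\xi .
\]

\begin{lemma}\label{lemma:symbol}
Let $|g-\eta|\le c_n$ and $|\xi|=|m|=1$. Suppose that $\sum_\mu\xi_\mu m_{\mu\nu}=0$ for all $\nu$, and that $L_\xi(m)$ is a multiple of $g$. Then $L_\xi(m)=0$, the covector $\xi$ is null, and
\[
Q_\xi(m)=-q(m)\,\xi\otimes\xi,\qquad q(m):=\tfrac14\tr(m^2)-\tfrac18(\tr m)^2\ge c,
\]
where $c>0$ depends only on $n$.
\end{lemma}
\begin{proof}
The formula for $L=L_\xi(m)$ gives the Bianchi identity $L(\xi^\sharp,\cdot)=\frac12(\tr L)\xi$. If $L=sg$, it reads $s=ns/2$. Since $n\ge3$, we obtain $L=0$.

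The matrix $m$ is not of the form $\xi\otimes v+v\otimes\xi$. Otherwise the first hypothesis would give $v+(\xi\cdot v)\xi=0$, and so $v=0$. Therefore $L=0$ forces $\xi$ to be null, and then $p=0$.

After the substitution, $\Gamma^\alpha_{\alpha\beta}=\frac12(\tr m)\xi_\beta$ and $\xi_\beta\Gamma^\beta_{\mu\nu}=\frac12(\tr m)\xi_\mu\xi_\nu$. The matrix $(\Gamma^\alpha_{\nu\beta})_{\alpha,\beta}$ equals $\frac12(\xi_\nu m+W_\nu)$, where $(W_\nu)^\alpha{}_\beta=m^\alpha{}_\nu\xi_\beta-\xi^\alpha m_{\nu\beta}$ is antisymmetric. Since $\xi$ is null and $p=0$, we have $\tr(W_\mu W_\nu)=\frac12(\tr m)^2\xi_\mu\xi_\nu$. Hence
\[
Q_\xi(m)=\tfrac14\big((\tr m)^2-\tr(m^2)-\tfrac12(\tr m)^2\big)\,\xi\otimes\xi=-q(m)\,\xi\otimes\xi .
\]

Complete $\ell=\xi^\sharp$ to a null frame $\ell,\ell',e_A$ with $g(\ell,\ell')=-1$. The equation $p=0$ says that $m(\ell,\ell)=m(\ell,e_A)=0$ and $m(\ell,\ell')=-\frac12\tr m$. It follows that
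\[
\tr(m^2)=\tfrac12(\tr m)^2+\sum_{A,B}m(e_A,e_B)^2,
\]
so $q(m)\ge0$. If $q(m)=0$, then $m$ vanishes on $\ker\xi\times\ker\xi$ and has the excluded form. Thus $q(m)>0$. The triples $(g,\xi,m)$ satisfying the hypotheses form a compact set, which gives the uniform bound.
\end{proof}

The null energy condition controls the whole trace-free Ricci tensor.

\begin{lemma}\label{lemma:L1}
Let $g$ be smooth on a ball $B$, with $|g-\eta|\le c_n$, and let \eqref{eq:NEC} hold for $g$ with a function $\kappa$. Then for every ball $B'\Subset B$,
\[
\|S[g]\|_{L^1(B')}\le C(B,B')\big(1+\|\partial g\|_{L^2(B)}^2+\|\kappa\|_{L^1(B)}\big).
\]
\end{lemma}
\begin{proof}
By the choice of the vectors $\ell_k$ and by \eqref{eq:NEC},
\[
|S|\le C\sum_k|\Ric(\ell_k,\ell_k)|\le C\,\Theta(g)\cdot\Ric+C'\kappa .
\]
Multiply by a cut-off function $\varphi\ge0$ equal to $1$ on $B'$, and apply \eqref{eq:dist} with $F=\varphi\,\Theta(g)$.
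\end{proof}

The next proposition is the main step. It contains a normalising factor $E_j$, so that it can be used before any bound on $\partial g_j$ is known.

\begin{proposition}\label{prop:defect}
Let $B'\Subset B\subset B_1$ be balls. Let $g_j$ be smooth metrics on $B$ which are in gauge and satisfy \eqref{eq:NEC} and $|g_j-\eta|\le c_n$. Assume that:
\begin{enumerate}
\item $g_j\to g$ uniformly on $B$, where $g\in W^{1,2}(B)$;
\item $\chi g_j$ is bounded in $X$ for every $\chi\in C^\infty_c(B)$;
\item $\|\partial g_j\|^2_{L^2(B)}+\|\kappa_j\|_{L^1(B)}\le CE_j$ for numbers $E_j\ge1$.
\end{enumerate}
Then there is a finite measure $\nu\ge0$ on $\{(x,\xi):x\in B',\ |\xi|=1,\ \xi\text{ is $g(x)$-null}\}$ such that, along a subsequence,
\begin{align}
E_j^{-1}\big(\la\Ric[g_j],F\ra-\la\Ric[g],F\ra\big)&\longrightarrow-\int F^{\alpha\beta}(x,g(x))\,\xi_\alpha\xi_\beta\,d\nu,\label{eq:defect}\\
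\lim_{j\to\infty}E_j^{-1}\int\varphi\,|\partial(g_j-g)|^2\,dx&\le C\int\varphi\,d\nu,\label{eq:coercive}
\end{align}
for all test tensors $F$ supported in $B'$ and all $0\le\varphi\in C_c(B')$.
\end{proposition}
\begin{proof}
Choose $\chi\in C_c^\infty(B)$ equal to $1$ on $B'$. The fields $z_j=E_j^{-1/2}\chi(g_j-g)$ tend weakly to zero in $W^{1,2}(\TT)$. Let $\lambda$ be the measure of Proposition~\ref{prop:H}, restricted to $x\in B'$. On $B'$ we have
\begin{equation}\label{eq:split}
\partial g_j=\partial g+E_j^{1/2}\,\partial z_j .
\end{equation}
The gauge condition is linear, so it holds for $g$, and for $z_j$ on $B'$. Hence $\sum_\mu\xi_\mu m_{\mu\nu}=0$ holds $\lambda$-almost everywhere.

Let $P$ be a matrix of symbols acting on symmetric matrices, and put
\[
w_j=P(D)\big(\chi(g_j-g)\big)=E_j^{1/2}P(D)z_j .
\]
By Lemma~\ref{lemma:X} the fields $w_j$ are equicontinuous. They tend to zero in $L^2$, and therefore
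\begin{equation}\label{eq:uniform}
\|w_j\|_{L^\infty}\longrightarrow0 .
\end{equation}
Let $\varphi\in C^\infty_c(B')$ and $F_j=\varphi\,\Pi_{g_j}w_j$. By Lemma~\ref{lemma:L1} and \eqref{eq:uniform},
\[
E_j^{-1}\la\Ric[g_j],F_j\ra=E_j^{-1}\int\varphi\,w_j\cdot S[g_j]\,dx\longrightarrow0 .
\]
We compute the same limit from \eqref{eq:dist}. Every term in which $w_j$ is not differentiated is $O(E_j\|w_j\|_{L^\infty})$ and does not contribute. The other terms are bilinear in $\partial w_j$ and $\partial g_j$, with uniformly convergent coefficients. Insert \eqref{eq:split} in them. The part containing $\partial g$ does not contribute, because $\partial P(D)z_j\rightharpoonup0$ in $L^2$. Proposition~\ref{prop:H} and \eqref{eq:symbol} now give
\[
\int\varphi(x)\,\big(P(\xi)m\big)\cdot\mathring L_\xi(m)\,d\lambda=0,
\]
where $\mathring L_\xi$ is the trace-free part of $L_\xi$ with respect to $g(x)$. By linearity and density, $\varphi(x)P(\xi)$ may be replaced by any continuous matrix function that is even in $\xi$ and compactly supported in $x\in B'$. Choosing $\varphi(x)\mathring L_\xi$ shows that $\mathring L_\xi(m)=0$ almost everywhere.

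Thus Lemma~\ref{lemma:symbol} applies at $\lambda$-almost every point. Let $\nu$ be the image of $q(m)\,\lambda$ under $(x,\xi,m)\mapsto(x,\xi)$. It is concentrated on null covectors. The limit in \eqref{eq:coercive} equals $\int\varphi\,d\lambda$, so \eqref{eq:coercive} follows from $q\ge c$.

Finally, let $F$ be a test tensor. The integrand of $\la\Ric[g_j],F\ra$ is the sum of a linear and a quadratic form in $\partial g_j$, whose coefficients are continuous functions of $(x,g_j)$. Insert \eqref{eq:split} again. On the left of \eqref{eq:defect}, only the part quadratic in $\partial z_j$ survives. By \eqref{eq:symbol}, its limit is
\[
\int\Big(\tfrac12\,D_gF(m)\cdot L_\xi(m)+F\cdot Q_\xi(m)\Big)\,d\lambda .
\]
By Lemma~\ref{lemma:symbol}, this is the right-hand side of \eqref{eq:defect}.
\end{proof}

\section{The backreaction theorem}\label{sec:main}

\subsection{Square integrability of the connection}

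\begin{proposition}\label{prop:energy}
There are $\eps_1,C>0$, depending only on $n$ and $\omega$, with the following property. Let $g$ be a smooth metric on $\TT$, in gauge, with $\|g-\eta\|_X\le\eps_1$. If \eqref{eq:NEC} holds for $g$ on $B_1$ with a function $\kappa$, then
\[
\int_{B_{1/2}}|\partial g|^2\,dx\le C\Big(1+\int_{B_1}\kappa\,dx\Big).
\]
\end{proposition}
\begin{proof}
We claim that for every $\delta>0$ there are $\eps_1$ and $C_\delta$ such that, for all balls $B_r(x)\subset B_1$,
\begin{equation}\label{eq:absorb}
\int_{B_{r/2}(x)}|\partial g|^2\le\delta\int_{B_r(x)}|\partial g|^2+C_\delta\Big(r^{n-2}+\int_{B_r(x)}\kappa\Big).
\end{equation}
Suppose not, and take counterexamples with $\eps_1=1/j$ and $C_\delta=j$. Replace $g$ by $g(x+r\,\cdot)$ and $\kappa$ by $r^2\kappa(x+r\,\cdot)$. This preserves the gauge condition and \eqref{eq:NEC}. It also preserves the bound on mean oscillations, because $r\le1$ and $\omega$ is nondecreasing. We obtain metrics $g_j\to\eta$ on $B_1$ such that, with $E_j=\int_{B_1}|\partial g_j|^2$,
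\[
\int_{B_{1/2}}|\partial g_j|^2>\delta E_j,\qquad E_j\ge j\Big(1+\int_{B_1}\kappa_j\Big).
\]
Apply Proposition~\ref{prop:defect} with $B=B_1$, $B'=B_{3/4}$ and $g=\eta$. Let $0\le\varphi\in C_c^\infty(B')$ be equal to $1$ on $B_{1/2}$, and take the test tensor $F=\varphi\,\Theta$. By \eqref{eq:NEC},
\[
E_j^{-1}\la\Ric[g_j],F\ra\ge-CE_j^{-1}\int_{B_1}\kappa_j\longrightarrow0 .
\]
Hence \eqref{eq:defect} gives $\int\varphi\,\Theta(\xi,\xi)\,d\nu\le0$. As $\Theta$ is positive definite, $\int\varphi\,d\nu=0$. Then \eqref{eq:coercive} gives $\delta\le0$. This contradiction proves the claim.

We conclude by a standard absorption argument. Let $\mathcal E$ be the supremum of $\int_{B_{r/2}(x)}|\partial g|^2$ over all balls $B_r(x)\subset B_1$. It is finite, since $g$ is smooth. Cover $B_{r/2}(x)$ by $N=N(n)$ balls $B_{r/8}(x_i)$ with $x_i\in B_{r/2}(x)$. Since $B_{r/2}(x_i)\subset B_1$, we have $\int_{B_{r/4}(x_i)}|\partial g|^2\le\mathcal E$. Applying \eqref{eq:absorb} to the balls $B_{r/4}(x_i)$ and summing gives
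\[
\mathcal E\le N\delta\,\mathcal E+NC_\delta\Big(1+\int_{B_1}\kappa\Big).
\]
The choice $\delta=1/(2N)$ completes the proof.
\end{proof}

\subsection{The limiting curvature}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Choose coordinates centred at the given point, with $g(0)=\eta$. After dilating the coordinates and multiplying all metrics by a constant, we may assume that \eqref{eq:dini} holds on $B_4$, and that $|g-\eta|$ is as small there as we wish. Fix $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and set $h_j=\chi(g_j-\eta)$ and $h=\chi(g-\eta)$. By item 4 of Lemma~\ref{lemma:X}, we have $h_j\to h$ in $X$, and $\|h\|_X$ is as small as we wish. We discard finitely many $j$, for which any chart will do.

Let $\phi_j=\phi_{h_j}$ and $\phi=\phi_h$ be given by Proposition~\ref{prop:gauge}. Then $\phi_j\to\phi$ in $C^1$, and $\phi_j(B_3)\supset B_1$. From now on we write $g_j$ for $(\phi_j)_*(\eta+h_j)$ and $g$ for $\phi_*(\eta+h)$. These metrics are in gauge, $g_j\to g$ uniformly, and $\|g_j-\eta\|_X\le\min(\eps_1,c_n)$. On $B_1$ they satisfy \eqref{eq:NEC}, with errors bounded in $L^1$. Proposition~\ref{prop:energy} and Lemma~\ref{lemma:L1} prove item 1 on $B_{1/4}$.

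Now apply Proposition~\ref{prop:defect} to any subsequence, with $B=B_{1/2}$, $B'=B_{1/4}$ and $E_j=1$. For the first test tensor in \eqref{eq:tests}, the right-hand side of \eqref{eq:defect} vanishes, because $\nu$ is concentrated on null covectors. The limit does not depend on the subsequence, so item 2 follows. For the second test tensor, the right-hand side is $-\int\sqrt{|g|}\,f(\xi,\xi)\,d\nu$. Together with the $L^1$ bound, this is item 3 for the measure $\sqrt{|g|}\,\nu$. If $\bt=0$, its Euclidean trace vanishes, so $\nu=0$. Item 4 then follows from \eqref{eq:coercive}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In both cases \eqref{eq:NEC} holds with $\kappa_j=0$. The statements are local. Bounds in $L^1$ and weak limits of tensor-valued measures are unaffected by changes of chart that converge in $C^1$. We may therefore work in the charts of Theorem~\ref{theo:main}, in which $g$ is still smooth.

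For item 1, the inequality $T_j(e_0,e_0)\ge0$ gives $R[g_j]\ge-C|S[g_j]|-C$. So the negative part of $R[g_j]$ is bounded in $L^1$. By item 2 of the theorem, $R[g_j]$ is then bounded in $L^1_\loc$, and $R[g_j]\,d\mu_{g_j}$ converges to $R[g]\,d\mu_g$ as measures. Combining this with item 3 of the theorem, we find that $T_j$ is bounded in $L^1_\loc$ and that $\bt$ is a superposition of tensors $\xi\otimes\xi$ with $\xi$ null. Each of these is trace-free, is positive semidefinite, and satisfies the dominant energy condition.

For item 2, let $\varphi\ge0$ be a test function with $\int\varphi\,d\mu_g=1$, and set
\[
A_{ab}[g]=\int\varphi\,G[g]\big(e_a(g),e_b(g)\big)\,d\mu_g .
\]
By convexity, $A[g_j]/\int\varphi\,d\mu_{g_j}\in\mathcal K$. Each entry $A_{ab}$ is the pairing of $\Ric$ with a test tensor. Hence \eqref{eq:defect} gives
\[
A_{ab}[g]=\lim_jA_{ab}[g_j]+\int\varphi\,\xi(e_a)\,\xi(e_b)\sqrt{|g|}\,d\nu .
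\]
By Definition~\ref{def:EC}, $A[g]\in\mathcal K$. Letting $\varphi$ concentrate at a point completes the proof.
\end{proof}

\begin{remark}
The inclusion $A[g]\in\mathcal K$ does not use the smoothness of $g$. Thus a merely continuous limit satisfies the energy condition in this distributional sense, in the chart $\phi$.
\end{remark}

\section{Failure for general uniform limits}\label{sec:counter}

We use coordinates $(t,y,z)\in\RR\times\RR^2\times\RR$. Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1/4]$ and $\zeta=0$ on $[1/3,\infty)$.

\subsection{Scalar-flat spacetimes with thin wells}

Let $j$ be large, and set
\[
l=j^{-1},\qquad\alpha=l^2,\qquad r_0=l\,e^{-1/\alpha},\qquad\sigma^2=\pi/75 .
\]
In this subsection $\Delta$ and $\nabla$ refer to the flat $y$-plane, and constants do not depend on $j$. Let $r$ be the distance from $y$ to the lattice $l\mathbb Z^2$. All functions of $y$ will be periodic under this lattice, and a bar denotes the mean over a cell.

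Define $w=w(r)$ by
\[
-rw'=\alpha\big(\zeta(r/l)-\zeta(r/r_0)\big),\qquad w=1\quad\text{for }r\ge l/3 .
\]
Then $w$ is nonincreasing. For $r\le r_0/4$ it equals $1+\alpha\log(l/r_0)=2$. Since $\zeta'\le0$, we have $\Delta w\le-\alpha\zeta'(r/l)/(rl)\le C_0$. The potential $u=-\frac15\log w$ therefore satisfies
\begin{equation}\label{eq:u}
-1\le u\le0,\qquad0\le ru'\le\alpha/5,\qquad\Delta u=5|\nabla u|^2-\frac{\Delta w}{5w}\ge5|\nabla u|^2-\frac{C_0}5 .
\end{equation}
The function $w$ changes by $O(\alpha)$ across each of the two cut-off regions. Hence
\begin{equation}\label{eq:energy}
\overline{|\nabla u|^2}=\frac{2\pi}{25}\int_0^{l/3}\big(\zeta(r/l)-\zeta(r/r_0)\big)\frac{-w'}{w^2}\,dr=\frac{2\pi}{25}\int_1^2\frac{dw}{w^2}+O(\alpha)=3\sigma^2+O(\alpha).
\end{equation}
Thus $u$ tends to zero in measure, but its energy does not.

Define $k_0=k_0(r)$ by
\[
-rk_0'=\zeta(r/l)\int_0^ru'(s)^2\,s\,ds,\qquad k_0=0\quad\text{for }r\ge l/3 .
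\]
It is constant for $r\le r_0/4$. By \eqref{eq:u} and \eqref{eq:energy},
\begin{equation}\label{eq:k0}
r|k_0'|+r^2|k_0''|\le C\alpha,\qquad0\le k_0\le C .
\end{equation}

\begin{lemma}\label{lemma:k}
There is a smooth periodic function $\psi$, with $|\psi|\le C\alpha$ and $|\nabla\psi|\le C$, such that $k=k_0+\psi$ solves
\begin{equation}\label{eq:k}
\Delta k+|\nabla u|^2=3\sigma^2e^{2k-2u}.
\end{equation}
\end{lemma}
\begin{proof}
The equation reads $\Delta\psi=3\sigma^2We^{2\psi}-f$, where $W=e^{2k_0-2u}$ and
\[
f=\Delta k_0+|\nabla u|^2=\big(1-\zeta(r/l)\big)|\nabla u|^2-\frac{\zeta'(r/l)}{rl}\int_0^ru'(s)^2s\,ds .
\]
The function $f$ is uniformly bounded, and $\bar f=3\sigma^2+O(\alpha)$ by \eqref{eq:energy}. Moreover $1\le W\le C$ and $W-1\le C\alpha\log(l/r)$, so $\overline W=1+O(\alpha)$. Hence $f_1=3\sigma^2W-f$ is uniformly bounded, with mean $O(\alpha)$.

Let $\psi_0$ be the periodic solution of $\Delta\psi_0=f_1-\bar f_1$ with mean zero. Rescaling to the unit cell gives $|\psi_0|\le Cl^2=C\alpha$. For a large constant $C'$, the functions $\psi_0+C'\alpha$ and $\psi_0-C'\alpha$ are a supersolution and a subsolution. So there is a smooth solution $\psi$ between them. Its Laplacian is uniformly bounded, which gives the gradient bound.
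\end{proof}

\begin{proposition}\label{prop:wells}
Let $a(t)=\sinh(\sigma t)$ and
\[
\hat g_j=-e^{2u}dt^2+e^{2k}|dy|^2+e^{-2u}dz^2 .
\]
There is $t_*>0$, independent of $j$, such that on $(0,t_*)\times\RR^3$ the metric $a^2\hat g_j$ is scalar-flat and satisfies the dominant energy condition. Its Einstein tensor is bounded in $L^1_\loc$, uniformly in $j$.
\end{proposition}
\begin{proof}
We use the obvious orthonormal frame of $\hat g_j$, with indices $0$ for $t$, $A,B$ for $y$, and $3$ for $z$. Let $u_A$ be the frame components of $du$, and put
\[
U=\sum_Au_A^2,\qquad D=e^{-2k}\Delta u,\qquad K=-e^{-2k}\Delta k .
\]
By the warped product formulas, the nonzero components of $\Ric[\hat g_j]$ are
\[
\Ric_{00}=\Ric_{33}=D,\qquad\Ric_{AB}=K\delta_{AB}-2u_Au_B .
\]
Equation \eqref{eq:k} says that $K=U-3\sigma^2e^{-2u}$. Hence $R[\hat g_j]=2K-2U=-6\sigma^2e^{-2u}$. Since $\Box_{\hat g_j}a=-\sigma^2e^{-2u}a$, we obtain
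\[
R[a^2\hat g_j]=a^{-3}\big(R[\hat g_j]\,a-6\,\Box_{\hat g_j}a\big)=0 .
\]

Let $H=a'/a$. By the conformal transformation law, $\Ric[a^2\hat g_j]$ equals
\[
\Ric[\hat g_j]+(4H^2-2\sigma^2)\,dt\otimes dt+2H(dt\otimes du+du\otimes dt)
\]
up to a multiple of $\hat g_j$. So $G=G[a^2\hat g_j]$ is the trace-free part of this tensor:
\begin{align*}
G_{00}&=D+3(H^2-\sigma^2)e^{-2u},&G_{0A}&=2He^{-u}u_A,\\
G_{33}&=D+(H^2+\sigma^2)e^{-2u},&G_{AB}&=U\delta_{AB}-2u_Au_B+(H^2-2\sigma^2)e^{-2u}\delta_{AB},
\end{align*}
and $G_{03}=G_{A3}=0$.

Let $v=(1,v_\perp,v_3)$ and $v'=(1,v'_\perp,v'_3)$ be causal, and set $\theta=\frac12(|v_\perp|^2+|v'_\perp|^2)$. Then $\theta\le1+v_3v_3'\le2$. By \eqref{eq:u} and $k\ge-C\alpha$, we have $D\ge5U-C_0$. We estimate the parts of $G(v,v')$ separately:
\begin{align*}
D\,(1+v_3v_3')&\ge5U\theta-2C_0,\\
(U\delta_{AB}-2u_Au_B)\,v_Av'_B&\ge-U\theta,\\
2He^{-u}u_A(v_A+v_A')&\ge-4He^{-u}\sqrt{U\theta}\ge-4U\theta-H^2e^{-2u}.
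\end{align*}
Since $|v_3v_3'|+|v_\perp\cdot v'_\perp|\le1$, the remaining terms add up to at least $(2H^2-5\sigma^2)e^{-2u}$. Altogether,
\[
G(v,v')\ge(H^2-5\sigma^2)e^{-2u}-2C_0 .
\]
As $H\ge1/t$ and $e^{-2u}\ge1$, this is nonnegative for $t\le t_*=(5\sigma^2+2C_0)^{-1/2}$.

Finally, $\Delta u$ is uniformly bounded below and has mean zero, so it is bounded in $L^1_\loc$. Together with \eqref{eq:energy}, this bounds $G$ in $L^1_\loc$.
\end{proof}

\subsection{Absorbing a well by corrugations}

The next proposition shows that a well whose depth varies slowly on the logarithmic scale is uniformly close to Minkowski space in other coordinates.

\begin{proposition}\label{prop:tube}
There are absolute constants $\beta_0,C>0$ with the following property. Let $0<\beta\le\beta_0$ and $0<R_0<R_1$. Let $u:[0,\infty)\to[-1,0]$ be smooth, constant on $[0,R_0]$ and zero on $[R_1,\infty)$, with
\begin{equation}\label{eq:slow}
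0\le\varrho\,u'(\varrho)\le\frac{\beta^2}{16\log(1/\beta)} .
\end{equation}
Put $g_u=-e^{2u(|y|)}dt^2+|dy|^2+e^{-2u(|y|)}dz^2$. Then there is a smooth diffeomorphism $F$ of $\RR^4$, equal to the identity for $|y|\ge R_1$, such that
\[
|F_*g_u-\eta|\le C\beta,\qquad|F-\id|\le CR_1,\qquad|DF|+|DF^{-1}|\le C,\qquad|D^2F|\le1/R_0 .
\]
\end{proposition}
\begin{proof}
In this proof, $C$ and the constants in $O(\cdot)$ are absolute.

\emph{Scales.} Let $I\le4/\beta^2$ be the largest integer with $I\beta^2/4\le-u(0)$. For $1\le i\le I$, let $\varrho_i\ge R_0$ be the largest radius with $u(\varrho_i)=-i\beta^2/4$. Put $\varrho_0=R_1$, $\varrho_{I+1}=0$ and $Z_i=\{|y|\le\varrho_i\}$. By \eqref{eq:slow},
\begin{equation}\label{eq:ratio}
\varrho_i\le\beta^4\varrho_{i-1}.
\end{equation}
We define constant metrics $\eta_i=-N_i^2dt^2+|dy|^2+B_i^2dz^2$ by $\eta_0=\eta$ and
\[
\eta_i=\eta_{i-1}+\beta^2ds_i^2,\qquad s_i=\begin{cases}N_{i-1}\,t&\text{for odd }i,\\B_{i-1}\,z&\text{for even }i.\end{cases}
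\]
Then $N_i^2=e^{-i\beta^2/2}+O(\beta^2)$ and $B_i^2=e^{i\beta^2/2}+O(\beta^2)$. Therefore
\begin{equation}\label{eq:shell}
|g_u-\eta_i|\le C\beta^2\qquad\text{for }\varrho_{i+1}\le|y|\le\varrho_i .
\end{equation}

\emph{One corrugation.} Fix $i\ge1$. Let $e$ be the multiple of $\partial_t$ (for odd $i$) or of $\partial_z$ (for even $i$) with $ds_i(e)=1$, and let $\epsilon=\eta_{i-1}(e,e)=\pm1$. Let $\bc(t,z)\in\mathbb C^2$ be any smooth function with
\begin{equation}\label{eq:c}
|\bc|^2=2,\qquad\varrho_i|\partial\bc|+\varrho_i^2|\partial^2\bc|\le C\beta^3 .
\end{equation}
We regard vectors of $\RR^2$ as vectors in the $y$-directions, and extend the dot product bilinearly to $\mathbb C^2$. With $\vartheta=s_i/\varrho_i$, set
\begin{align*}
v&=\beta\re(\bc\,e^{\ii\vartheta}),\\
Y&=\beta\varrho_i\im(\bc\,e^{\ii\vartheta})-\tfrac18\epsilon\beta^2\varrho_i\im(\bc\cdot\bc\,e^{2\ii\vartheta})\,e-\epsilon\,(v\cdot y)\big(e+\tfrac12v\big),\\
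\Phi_i&=\id+\zeta(|y|/\varrho_i)\,Y .
\end{align*}
Then
\begin{equation}\label{eq:Phi}
\varrho_i^{-1}|\Phi_i-\id|+|D\Phi_i-\mathrm{Id}|+\varrho_i|D^2\Phi_i|\le C\beta .
\end{equation}
So $\Phi_i$ is a diffeomorphism of $\RR^4$. It is the identity for $|y|\ge\varrho_i/3$, and hence preserves $Z_i$.

Note that $|v|^2=\beta^2+\frac12\beta^2\re(\bc\cdot\bc\,e^{2\ii\vartheta})$. By \eqref{eq:ratio} and \eqref{eq:c}, on $Z_{i+1}$ we have, up to errors $O(\beta^3)$,
\begin{equation}\label{eq:DPhi}
D\Phi_i\,e=e+v-\tfrac12\epsilon\big(|v|^2-\beta^2\big)e,\qquad D\Phi_i\,\partial_A=\partial_A-\epsilon v_A\big(e+\tfrac12v\big),
\end{equation}
and the remaining coordinate vector is fixed. Take inner products with respect to $\eta_{i-1}$. Up to $O(\beta^3)$, the first vector in \eqref{eq:DPhi} has square $\epsilon+\beta^2$, and the vectors $D\Phi_i\,\partial_A$ are orthonormal and orthogonal to it. Thus
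\begin{equation}\label{eq:gain}
\Phi_i^*\eta_{i-1}=\eta_i+O(\beta^3)\qquad\text{on }Z_{i+1}.
\end{equation}

\emph{The induction.} Let $F_0=\id$ and $F_i=F_{i-1}\circ\Phi_i$. We shall choose the functions $\bc$ so that, for absolute constants $K_0$ and $K_1$:
\begin{enumerate}
\item[(a)] $|(F_i)_*\eta_i-\eta|\le K_1i\beta^3$ on $F_i(Z_{i+1})$;
\item[(b)] $N_i^{-1}|dt(DF_i\,\partial_t)|\le(1+K_0\beta^2)^i$ on $Z_{i+1}$;
\item[(c)] $|D^2F_i|\le1/\varrho_i$ on $\RR^4$.
\end{enumerate}
We fix first $K_0$, then $K_1$, and then $\beta_0$. The three statements are trivial for $i=0$.

Since $i\beta^2\le4$, (a) says that $DF_i$ maps the standard orthonormal frame of $\eta_i$ to an orthonormal frame of a metric close to $\eta$. By (b), the time component of the timelike vector of this frame is at most $e^{4K_0}$ in absolute value. Such frames lie in a compact set of bases. So (a) and (b) imply
\begin{equation}\label{eq:A}
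|DF_i|+|(DF_i)^{-1}|\le A\qquad\text{on }Z_{i+1},
\end{equation}
where $A$ depends only on $K_0$.

Assume (a)--(c) for $i-1$, and let $\tau=F_{i-1}^*dt$. Let $\tau_\perp\in\RR^2$ consist of the $y$-components of $\tau$. Let $b(t,z)$ be the restriction of $\tau_\perp$ to $y=0$, mollified at scale $\varrho_i$. By (c) and \eqref{eq:ratio}, for every $p=(t,y,z)\in Z_i$,
\begin{equation}\label{eq:b}
|\tau_\perp(\Phi_i(p))-b(t,z)|+\varrho_i|\partial b|+\varrho_i^2|\partial^2b|\le C\beta^4 .
\end{equation}
We corrugate in a direction almost orthogonal to $b$, by choosing
\[
\bc=\sqrt2\,\frac{\bc'}{|\bc'|},\qquad\bc'=(-b_2,b_1)+\beta\,(1,\ii).
\]
We have $|\bc'|\ge(|b|+\beta)/C$ and $|b\cdot\bc'|=\beta|b|$. Hence \eqref{eq:c} holds, and $|b\cdot\bc|\le C\beta$. With \eqref{eq:b}, this gives
\begin{equation}\label{eq:orth}
|\tau_{\Phi_i(p)}(v)|\le C\beta^2 .
\end{equation}

To prove (b), let $p\in Z_{i+1}$, evaluate $\tau$ at $\Phi_i(p)\in Z_i$, and put $\tau_0=N_{i-1}^{-1}|\tau(\partial_t)|$. By (a) for $i-1$, we have $\eta_{i-1}^{-1}(\tau,\tau)\le-1/4$. Thus $\tau_0\ge1/2$ and $|\tau|\le C\tau_0$. For odd $i$, \eqref{eq:DPhi} and \eqref{eq:orth} give
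\[
N_i^{-1}|dt(DF_i\,\partial_t)|=(1-\beta^2)^{-1/2}\,|\tau(D\Phi_i\,e)|\le(1+C\beta^2)\,\tau_0 .
\]
For even $i$ the same bound holds, because $N_i=N_{i-1}$ and $D\Phi_i\,\partial_t=\partial_t+O(\beta^3)$. The constant $C$ here does not involve $A$ or $K_1$, and we take it as $K_0$.

To prove (a), use the identity
\[
(F_i)_*\eta_i-(F_{i-1})_*\eta_{i-1}=(F_{i-1})_*\big((\Phi_i)_*\eta_i-\eta_{i-1}\big).
\]
On $F_i(Z_{i+1})\subset F_{i-1}(Z_i)$, the right-hand side is bounded by $CA^2\beta^3$, by \eqref{eq:gain} and by \eqref{eq:A} for $i-1$. So we may take $K_1=CA^2$.

To prove (c), note that $F_i=F_{i-1}$ outside $Z_i$. On $Z_i$, the chain rule and \eqref{eq:Phi} give
\[
|D^2F_i|\le C/\varrho_{i-1}+CA\beta/\varrho_i\le1/\varrho_i
\]
if $\beta_0$ is small. This completes the induction. From now on $A$ and $K_1$ are absolute constants.

\emph{Conclusion.} Let $F=F_I$. For $|y|\ge\varrho_1$ it is the identity, and there $|g_u-\eta|\le C\beta^2$. On the shell $\varrho_{i+1}\le|y|\le\varrho_i$, with $i\ge1$, we have $F=F_{i-1}\circ\Phi_i$, and $\Phi_i$ maps the shell into $Z_i$. Hence \eqref{eq:Phi} and \eqref{eq:A} bound $DF$ and its inverse. On the image of the shell,
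\[
F_*g_u-\eta=(F_{i-1})_*\big((\Phi_i)_*g_u-\eta_{i-1}\big)+\big((F_{i-1})_*\eta_{i-1}-\eta\big).
\]
The first term is $O(\beta)$ by \eqref{eq:shell}, \eqref{eq:Phi} and \eqref{eq:A}. The second is $O(I\beta^3)=O(\beta)$ by (a). Finally, $|F-\id|\le C\beta\sum_i\varrho_i\le CR_1$, and the bound for $D^2F$ follows from (c).
\end{proof}

\subsection{The uniformly convergent sequence}

\begin{proof}[Proof of Theorem~\ref{theo:counter}]
We start from the metrics of Proposition~\ref{prop:wells}. Consider one lattice point, and take it as the origin of the $y$-plane. On the tube $|y|\le l/3$, define
\[
\Xi(t,y,z)=\big(t,\,e^{k_0(|y|)}y,\,z\big).
\]
By \eqref{eq:k0}, this is a uniformly bi-Lipschitz diffeomorphism of the tube. It extends smoothly by the identity, and $|D^2\Xi|\le C/r_0$. The new radius $\varrho=re^{k_0(r)}$ satisfies $d\log\varrho/d\log r=1+O(\alpha)$. Regard $u$ as a function of $\varrho$. Then $0\le\varrho\,u'(\varrho)\le\alpha$, and since $|\psi|\le C\alpha$,
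\[
\Xi_*\hat g_j=g_u+O(\alpha).
\]

Condition \eqref{eq:slow} holds for $\beta_j=4j^{-1}\sqrt{\log j}$. Let $F$ be given by Proposition~\ref{prop:tube}, with $\beta=\beta_j$, $R_0=r_0/4$ and $R_1=l/3$. Let $\Psi_j$ be the diffeomorphism of $\RR^4$ that equals $F\circ\Xi$ in the tube around each lattice point, and the identity elsewhere. Outside the tubes, $\hat g_j=\eta+O(\alpha)$. Thus the maps $\Psi_j$ are uniformly bi-Lipschitz, and
\[
|(\Psi_j)_*\hat g_j-\eta|\le C\beta_j,\qquad|\Psi_j-\id|\le Cl,\qquad|D^2\Psi_j|\le C/r_0 .
\]

Let $J=(t_*/4,t_*/2)$. For large $j$, define
\[
g_j=(\Psi_j)_*(a^2\hat g_j)\qquad\text{on }J\times\RR^3 .
\]
Item 1 follows from Proposition~\ref{prop:wells}. The estimates above give $|g_j-a^2\eta|\le C\beta_j\to0$. Since $R[a^2\eta]=6a''/a^3=6\sigma^2/a^2$, this is item 2.

For item 3, note that $|\partial\hat g_j|\le C/r_0$. Hence $|\partial g_j|\le C/r_0\le Ce^{2j^2}$. For points $x,x'$ at distance $d\le1/2$, we obtain
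\[
|g_j(x)-g_j(x')|\le Cd+C\min\big(\beta_j,\ e^{2j^2}d\big).
\]
If $d\le e^{-4j^2}$, the right-hand side is at most $Cd^{1/2}$. Otherwise $|\log d|\le4j^2$, and then $\beta_j\le C_\gamma j^{-2\gamma}\le C'_\gamma|\log d|^{-\gamma}$ for every $\gamma\in(0,1/2)$.
\end{proof}

\end{document}
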